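# Sharp thresholds in the comparison of survival for convergence to a quasi-stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris-type criteria for exponential convergence to a quasi-stationary distribution have three parts: a minorization, a control of returns, and a bound, uniform in time, on a ratio $H(t)$ of survival probabilities. We determine how far the third part can be relaxed. Under the first two, either $H$ is bounded, or it tends to infinity and $\int_T^{2T}dt/H(t)$ is bounded in $T$. Exponential convergence therefore follows from $H(t)=o(t)$, from a bound along one sequence of times, or from one inequality on a finite time interval. If only $\int^\infty dt/H(t)=\infty$, there is still a unique quasi-stationary distribution, and the conditioned laws approach it at speed $\exp(-c\int_0^t ds/H(s))$. Counterexamples show that each growth threshold is optimal. As an illustration, we find the critical modulus of continuity of the extinction rate for contracting dynamics.

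## 1. Introduction

### 1.1. Presentation

We study the law at time $t$ of a Markov process conditioned on not being extinct, and its convergence to a quasi-stationary distribution (QSD). Velleret [15, Theorem 2.1] proved exponential convergence under three conditions. Two of them, a mixing property and an estimate on the escape from a transitory domain, are analogues of Harris' conditions. The third, called (A3), asks that the ratio
$$H(t)=\sup_{x\in E}\frac{\mathbb P_x(t<\tau_\partial)}{\mathbb P_\zeta(t<\tau_\partial)}$$
be bounded. Here $E$ is a central set and $\zeta$ is the minorizing measure. This condition involves arbitrarily large times and is usually the hard one to check. The criteria of [2, 4, 5] contain the same requirement.

Condition (A3) cannot simply be deleted, as the house-of-cards model shows [8]. We find out how much of it is needed.

| Information on $H$ | Conclusion |
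|---|---|
| $H(t)=o(t)$, or $\liminf H<\infty$ | $H$ is bounded, and convergence is exponential |
| $\int^\infty dt/H(t)=\infty$ | unique QSD, and convergence in total variation with a rate |
| $H\le g$, with $g$ nondecreasing and $\int^\infty dt/g(t)<\infty$ | there may be no QSD |

The first line comes from an alternative about regeneration. If the mass that has not yet regenerated decays faster than the total mass, then $H$ is bounded. If not, some initial conditions keep a reserve of mass for a long time and feed the regeneration at every step. They then survive about $t$ times better than $\zeta$.

Section 2 states the results and compares them with earlier work. Section 3 draws the consequences of the first two conditions. Section 4 treats two models and proves optimality. The general theorems are proved in Section 5.

### 1.2. Notation and the process with absorption

Let $X$ be a càdlàg strong Markov process on $\mathcal X\cup\{\partial\}$, with $\mathcal X$ Polish and a right-continuous complete filtration. It is absorbed at $\partial$ at time $\tau_\partial$. We write $\tau_{\mathcal D}$ and $T_{\mathcal D}$ for the first entry and exit times of a set $\mathcal D$, and
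$$P_t(x,\cdot)=\mathbb P_x(X_t\in\cdot\,,\ t<\tau_\partial),\qquad \mu A_t=\frac{\mu P_t}{\mu P_t1}.$$
A QSD is a probability measure $\alpha$ with $\alpha A_t=\alpha$ for all $t$. It satisfies $\alpha P_t=e^{-\lambda t}\alpha$ for some $\lambda\ge0$.

The total variation norm is $\|\mu\|=\sup_B|\mu(B)|$. For probability measures and $0\le f\le1$, we have $|\mu f-\nu f|\le\|\mu-\nu\|$. We write $x\asymp y$ when $x/y$ lies between two positive constants.

### 1.3. The state space

**(A0) Exhaustion.** $\mathcal X$ is the union of closed sets $\mathcal D_\ell$, $\ell\ge1$, each contained in the interior of the next.

For $\xi\in(0,1)$, let $\mathcal M_{\ell,\xi}$ be the set of probability measures $\mu$ with $\mu(\mathcal D_\ell)\ge\xi$.

## 2. Convergence to the QSD

### 2.1. Hypotheses

The following assumptions are those of [15].

**(A1) Mixing.** There is a probability measure $\zeta$ such that, for every $\ell$, there are $L\ge\ell$ and $c,t>0$ with
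$$\mathbb P_x(X_t\in\cdot\,,\ t<\tau_\partial\wedge T_{\mathcal D_L})\ge c\,\zeta\qquad(x\in\mathcal D_\ell).$$

**(A2) Escape.** There are a closed set $E$ contained in some $\mathcal D_\ell$, an index $\ell_S$, and numbers $\rho>\rho_1$ and $c_S>0$ such that
$$e_{\mathcal T}:=\sup_{x\in\mathcal X}\mathbb E_x\,e^{\rho(\tau_\partial\wedge\tau_E)}<\infty,\qquad \mathbb P_\zeta(t<\tau_\partial\wedge T_{\mathcal D_{\ell_S}})\ge c_Se^{-\rho_1t}\quad(t\ge0).$$

The second inequality spells out the condition $\rho>\rho_S$ of [15]. It forces $\rho_1\ge0$ and makes $H$ locally bounded. As a ratio of monotone functions, $H$ is measurable.

**(A3) Comparison of survival.** $H$ is bounded.

Fix $\ell_*$ with $\mathcal D_{\ell_*}\supset E\cup\mathcal D_{\ell_S}$. A constant is called *structural* if it depends only on $\rho,\rho_1,c_S,e_{\mathcal T}$ and the pair $(c,t)$ given by (A1) for $\ell_*$.

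Theorem 2.1 of [15] says that (A0)–(A3) imply the following property.

**(ECv)** There are a unique QSD $\alpha$ and $\gamma>0$ such that, for all $\ell$ and $\xi$,
$$\|\mu A_t-\alpha\|\le C(\ell,\xi)\,e^{-\gamma t}\qquad(\mu\in\mathcal M_{\ell,\xi},\ t\ge0).$$

### 2.2. Main theorems

**Theorem 2.1.** *Assume (A0)–(A2). There is a structural constant $\kappa$ for which the following are equivalent:*

- *(i) $H$ is bounded;*
- *(ii) $\liminf_{t\to\infty}H(t)<\infty$;*
- *(iii) $\int_T^{2T}dt/H(t)>\kappa$ for at least one $T>0$;*
- *(iv) $\sup_{x\in E}\|\delta_xA_t-\zeta A_t\|=o(1/t)$;*
- *(v) (ECv) holds.*

*Moreover, if $H\le\bar H$ on $[0,\kappa\bar H]$ for some $\bar H\ge1$, then $\limsup H\le\kappa\bar H$ and (ECv) holds with $\gamma=1/(\kappa\bar H)$.*

In particular, (A3) can be replaced by $H(t)=o(t)$. This is only needed along a set of times of positive upper density. Since (A3) is then recovered, the results of [15] on the survival capacity and the $Q$-process apply as well.

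**Theorem 2.2.** *Assume (A0)–(A2) and $\int_0^\infty dt/H(t)=\infty$. Then there is a unique QSD $\alpha$. With a structural constant $c_*>0$, for all $\ell$ and $\xi$,*
$$\|\mu A_t-\alpha\|\le C(\ell,\xi)\exp\Big(-c_*\int_0^t\frac{ds}{H(s)}\Big)\qquad(\mu\in\mathcal M_{\ell,\xi},\ t\ge0).$$

Thus $H(t)=O(t)$ gives a polynomial rate, and $H(t)=O(t\log t)$ gives a logarithmic rate. No weaker growth condition on $H$ would do.

**Theorem 2.3.** *Let $g:\mathbb R_+\to[1,\infty)$ be nondecreasing. Within the class of processes satisfying (A0)–(A2):*

- *(a) "$H(t)\le g(t)$ for all large $t$" implies (ECv) if and only if $\liminf g(t)/t=0$;*
- *(b) it implies the existence of a QSD if and only if $\int^\infty dt/g(t)=\infty$;*
- *(c) "$H(t)\le g(t)$ for arbitrarily large $t$" implies (ECv), or even the existence of a QSD, if and only if $g$ is bounded.*

### 2.3. A weighted version

The same thresholds hold with a Lyapunov function, on any measurable space. Let $P$ be a nonnegative kernel, and let $V>0$ be measurable with $PV\le BV$ for a constant $B$. Let $K$ be a measurable set and $\zeta$ a positive measure with $\zeta(V)=1$ and $\zeta(K)>0$. Assume:

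- **(B1)** $P^{n_1}(x,\cdot)\ge c_1V(x)\,\zeta$ for $x\in K$, with $n_1\ge1$ and $c_1>0$;
- **(B2)** $PV\le\theta V$ outside $K$, with $0<\theta<\limsup(\zeta P^nV)^{1/n}$;
- **(B3)** $\zeta P^n(K)>0$ for all $n\ge n_0$.

Take a measurable $\psi$ with $c\,V1_K\le\psi\le V$ for some $c>0$, and set
$$H_n=\sup_{x\in K}\frac{P^n\psi(x)}{V(x)\,\zeta P^n\psi}\qquad(n\ge n_0).$$

**Theorem 2.4.** *Assume (B1)–(B3).*

*(a) Either $(H_n)$ is bounded, or $H_n\to\infty$ and $\sum_{N\le n<2N}1/H_n$ is bounded for large $N$.*

*(b) If $\sum1/H_n=\infty$, then $P$ has a positive eigenmeasure $\alpha$ with $\alpha(V)=1$. There is $c_*>0$ such that, for every $\xi>0$ and all large $n$,*
$$\sup_{|f|\le V}\Big|\frac{\mu P^nf}{\mu P^nV}-\alpha(f)\Big|\le C(\xi)\exp\Big(-c_*\sum_{k=n_0+n_1}^n\frac1{H_k}\Big),$$
*uniformly over positive measures $\mu$ with $\mu(V)=1$ and $\mu(V1_K)\ge\xi$.*

### 2.4. Remarks on the assumptions and the results

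**Other criteria.** Conditions (E1), (E2) and (E4) of Champagnat and Villemonais [5] give (B1)–(B3), with $V=\varphi_1$ and $\zeta\propto\nu$. Their local Harnack inequality (E3) is the boundedness of $H_n$ for $\psi=1$.

Likewise, the first three items of Assumption A of Bansaye, Cloez, Gabriel and Marguet [2] give (B1)–(B3), with $P=M_\tau$ and $\zeta\propto\nu/\psi$. Their fourth item is the boundedness of $H_n$. In both criteria, Theorem 2.4 allows "bounded" to be replaced by "$o(n)$", or by "bounded along a subsequence".

**The meaning of optimality.** Theorem 2.3 concerns classes of processes. A particular process may converge although $\int^\infty dt/H<\infty$. An example is the chain $0\to1\to2\to\partial$ with unit rates, for which $H(t)=1+t+t^2/2$.

**Uniform convergence.** It is shown in [4, Theorem 2.1] that $\Delta(t)=\sup_{x}\|\delta_xA_t-\alpha\|$ decays exponentially as soon as it is integrable. The remarks after that theorem ask whether integrability can be weakened to $\Delta(t)\to0$. The two-state chain of Section 4.1 has $\Delta(t)=1/(1+bt)$, so it cannot. The exact threshold is the following, and it needs none of (A0)–(A2).

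**Proposition 2.5.** *Suppose that $\mathbb P_x(t<\tau_\partial)>0$ for all $x$ and $t$. If $\Delta(t)=o(1/t)$ for some probability measure $\alpha$, then $\Delta$ decays exponentially.*

### 2.5. Comparison with the literature

**Exponential convergence.** The criteria of [2, 4, 5] are necessary as well as sufficient, each for its own form of convergence. Theorem 2.1 therefore does not enlarge the class of exponentially convergent processes. It reduces what must be verified, to the limit set by Theorem 2.3.

Other ways to reach the bound on $H$ in finite time compare transition measures. These include the irreducibility condition of [7] and the "almost perfect harvest" of [16]. Domination by a regular kernel gives quasi-compactness [17]. Condition (iii) compares only survival probabilities, and allows their ratio to be of order $T$.

**Slower convergence.** Theorem 2.2 covers processes outside all of the criteria above. Polynomial rates were known for the house-of-cards model [8] and for reducible processes [6]. We know of no earlier general criterion that allows $H$ to be unbounded. The divergence condition resembles Berbee's condition for chains with infinite memory [3]. The examples of Section 4 are in the spirit of those of Hofbauer [12].

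**The method.** The stabilization lemma and the invariant set of measures in Section 3 are ideas of Velleret [15, Section 5], which we reprove in the form we need. Proposition 5.2 is his coupling, with the coupled proportion now depending on the remaining time.

Under a global Doeblin condition, product bounds of this kind appear in [1] and [10]. In that case, the sufficiency of $H(t)=o(t)$ could also be assembled from such a bound and the integrability criterion of [4], although we have not seen this stated.

The main new step is Proposition 5.1. It combines the classical renewal decomposition [14] with an iteration in the style of Datko [9].

## 3. Some consequences of mixing and escape

### 3.1. Reduction to discrete time

A sub-Markov kernel $P$ satisfies **(D)** if there are a measurable set $K$, a probability measure $\zeta$ with $\zeta(K)>0$, and constants $c_1,c_2>0$ and $0<\theta<\theta_2\le1$ such that:

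- **(D1)** $P^{n_1}(x,\cdot)\ge c_1\zeta$ for $x\in K$;
- **(D2)** $P1\le\theta$ outside $K$;
- **(D3)** $\zeta P^n(K)\ge c_2\theta_2^n$ for $n\ge n_2$.

We call a set $F$ *central* if, for some $C_F$ and some $\theta_F<\theta_2$,
$$\|P^{n+j}1\|_\infty\le C_F\theta_F^{\,j}\,\|P^n1\|_\infty+\sup_FP^n1\qquad(n,j\ge0).$$
The set $K$ is central with $(C_F,\theta_F)=(1,\theta)$. To see this, split according to whether the chain visits $K$ before step $j$, and use that $P^n1$ is nonincreasing in $n$.

**Lemma 3.1.** *Assume (A0)–(A2). For each $\ell$ there are $s_\ell,\eta_\ell>0$ such that*
$$P_t(x,\cdot)\ge\eta_\ell\,e^{-\rho_1t}\zeta\qquad(x\in\mathcal D_\ell,\ t\ge s_\ell).\tag{3.1}$$
*For a structural $t_0$, the kernel $P=P_{t_0}$ satisfies (D), and $E$ is central. All the constants involved are structural.*

*Proof.* Apply (A1) on $\mathcal D_\ell$, then the survival estimate of (A2), then (A1) on $\mathcal D_{\ell_*}$. This gives (3.1).

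Choose $t_0\ge s_{\ell_*}$ so large that $\theta:=2e_{\mathcal T}e^{-\rho t_0}<\theta_2:=e^{-\rho_1t_0}$. Let $K=\mathcal D_{\ell_S}\cup\{P1>\theta\}$. Then (D2) holds, and (D3) holds with $n_2=0$ and $c_2=c_S$.

If $P1(x)>\theta$, Markov's inequality gives
$$\mathbb P_x(\tau_E\le t_0<\tau_\partial)\ge\theta-e_{\mathcal T}e^{-\rho t_0}=\theta/2.$$
Since $E$ is closed, $X_{\tau_E}\in E$ on this event. The strong Markov property and (3.1) yield $P^2(x,\cdot)\ge\frac\theta2\eta_{\ell_*}\theta_2^2\,\zeta$. The same bound holds on $\mathcal D_{\ell_S}$ by (3.1). This proves (D1).

Splitting according to whether $\tau_E\le jt_0$ shows that $E$ is central, with $(C_F,\theta_F)=(e_{\mathcal T},e^{-\rho t_0})$. ∎

### 3.2. Stabilization and a cone of measures

Assume (D). Set $d=n_1+n_2$ and $a=c_1c_2\theta_2^{n_2}$. For a finite positive measure $\mu$, (D1) and (D3) give
$$\mu P^{j+d}(K)\ge a\,\theta_2^{\,j}\,\mu(K)\qquad(j\ge0).\tag{3.2}$$
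From $P1\le\theta+1_K$ we get by induction
$$\mu P^n1\le\theta^n\mu(1)+\sum_{j<n}\theta^{n-1-j}\mu P^j(K).\tag{3.3}$$

**Lemma 3.2.** *Let $\xi_0=a(\theta_2-\theta)/2$ and $n(\xi)=d+\lceil\log\xi/\log(\theta/\theta_2)\rceil$. If $\mu$ is a probability measure with $\mu(K)\ge\xi>0$, then*
$$\mu P^n(K)\ge\xi_0\,\mu P^n1>0\qquad(n\ge n(\xi)).$$

*Proof.* Put $k_j=\mu P^j(K)$. By (3.2), $k_j\le a^{-1}\theta_2^{\,j-n}k_{n+d}$ for $j\le n$. In particular $1\le(a\xi)^{-1}\theta_2^{-n}k_{n+d}$. Inserting these bounds in (3.3) gives
$$\mu P^{n+d}1\le\mu P^n1\le\frac{k_{n+d}}a\Big(\frac{(\theta/\theta_2)^n}\xi+\frac1{\theta_2-\theta}\Big).$$
When $n+d\ge n(\xi)$, the first term in brackets is at most $1$, hence at most the second. ∎

Let $\xi_1=\frac12\min(\xi_0,\zeta(K))$. Let $\mathcal C$ be the convex cone of finite positive measures with $\mu(K)\ge\xi_1\mu(1)$, and $\mathcal C_1$ the set of its probability measures. Then $\mathcal C_1$ contains $\zeta$ and every $(\zeta+\delta_x)/2$. In the setting of Lemma 3.1 we have $\zeta(K)\ge c_S\ge\xi_0$, so $\xi_1$ is structural. Define
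$$m=n(\xi_1)+n_1,\qquad Q=P^m,\qquad\varepsilon=\tfrac12c_1a\,\xi_1\theta_2^m,\qquad\mu R=\mu Q-\varepsilon\,\mu(1)\,\zeta.$$

**Lemma 3.3.** *For $\mu\in\mathcal C_1$, we have $\mu Q\ge2\varepsilon\zeta$. Both $\mu Q$ and $\mu R$ are nonzero elements of $\mathcal C$.*

*Proof.* By (D1) and (3.2), $\mu Q\ge c_1\mu P^{m-n_1}(K)\,\zeta\ge2\varepsilon\zeta$. Hence $\frac12\mu Q\le\mu R\le\mu Q$. Lemma 3.2 then gives $\mu R(K)\ge\frac12\xi_0\,\mu Q1\ge\xi_1\,\mu R1$. Finally $\mu Q=\mu R+\varepsilon\zeta\in\mathcal C$. ∎

So on $\mathcal C$ the kernel $Q$ behaves as under a global Doeblin condition, although $R$ need not be a positive kernel.

### 3.3. The ratio of survival on the cone

Set
$$v_0=1,\qquad v_n=\varepsilon\,\zeta Q^{n-1}1\ \ (n\ge1),\qquad M_n=\sup_{\mu\in\mathcal C_1}\mu Q^n1,\qquad G_n=M_n/v_n.$$
By Lemma 3.3, $G_n\ge1$.

**Lemma 3.4.** *Let $F$ be central. For $n\ge2$ and $k,k'\in[mn,m(n+1)]$,*
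$$\frac{\sup_FP^k1}{\zeta P^{k'}1}\asymp G_n.$$
*Under (A0)–(A2), put $t_1=mt_0$. Then there is a structural $C_0\ge1$ such that*
$$C_0^{-1}G_n\le H(t)\le C_0G_n\qquad(n\ge0,\ nt_1\le t\le(n+1)t_1).\tag{3.4}$$

*Proof.* Let $S_k=\|P^k1\|_\infty$ and $u_k=\zeta P^k1$. Both sequences are nonincreasing. For $\mu\in\mathcal C_1$, $k\ge m$ and $j\ge0$, (3.2) and Lemma 3.2 give
$$\mu P^{k+j}1\ge\mu P^{k+j+d}(K)\ge a\xi_0\theta_2^{\,j}\,\mu P^k1.$$
Taking $\mu=\zeta$, and then $\mu=(\zeta+\delta_x)/2$, we obtain
$$u_{k+j}\ge a\xi_0\theta_2^{\,j}u_k,\qquad S_{k+j}\ge\tfrac12a\xi_0\theta_2^{\,j}S_k.$$
Fix $j$ with $C_F\theta_F^{\,j}\le\frac14a\xi_0\theta_2^{\,j}$. Centrality then gives $\sup_FP^k1\ge\frac14a\xi_0\theta_2^{\,j}S_k$.

We also have $\frac12S_{mn}\le M_n\le S_{mn}$. Hence $\sup_FP^k1\asymp S_k\asymp M_n$ and $u_{k'}\asymp u_{m(n-1)}\asymp v_n$, which is the first claim.

For $n\ge2$, (3.4) follows with $F=E$, because survival probabilities are monotone in time. For $n\le1$, we have $1\le G_n\le1/\varepsilon$. The numerator and denominator of $H(t)$ are then at most $1$ and at least their values at time $2t_1$, which have structural lower bounds. ∎

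## 4. Two models

### 4.1. Resetting processes, and proof of Theorem 2.3

The "if" parts of Theorem 2.3 follow from Theorems 2.1 and 2.2. For (a), note that $\int_T^{2T}dt/H\ge T/g(2T)$ for large $T$.

In the counterexamples we take $\mathcal D_\ell=E=\mathcal X$, and the extinction rate is bounded. Then (A0) and (A2) are automatic.

**Part (a).** Let $\mathcal X=\{0,1\}$. The process jumps from $0$ to $1$ at rate $b$, and is killed at $1$ at rate $b$. Then (A1) holds with $\zeta=\delta_1$, and
$$H(t)=1+bt,\qquad\|\delta_0A_t-\delta_1A_t\|=\frac1{1+bt}=\exp\Big(-b\int_0^t\frac{ds}{H(s)}\Big).$$
So (ECv) fails. If $\liminf g(t)/t>0$, then $H\le g$ eventually when $b$ is small. This example also shows that the form of the bound in Theorem 2.2 is attained.

**An age process.** Let $w>0$ be a $C^1$ function on $\mathbb R_+$ with $w(0)=1$ and $|w'|\le k_*w$. The process increases at unit speed on $\mathbb R_+$ and is reset to $0$ at rate $b$. At position $y$ it is killed at rate $k_*-w'(y)/w(y)\in[0,2k_*]$. Paths with exactly one reset in $[0,1]$ give (A1), with $\zeta$ uniform on $[0,1]$.

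Let $S(t,y)=e^{(b+k_*)t}\,\mathbb P_y(t<\tau_\partial)$ and $u(t)=S(t,0)$. Conditioning on the first reset gives
$$S(t,y)=\frac{w(y+t)}{w(y)}+b\int_0^t\frac{w(y+s)}{w(y)}\,u(t-s)\,ds.\tag{4.1}$$
In particular $u=\sum_{p\ge0}b^p\,w^{*(p+1)}$, with convolution on $\mathbb R_+$. For $y\le1$ we have $S(t,y)\ge e^{-2k_*}w(t)$. Therefore
$$H(t)\le e^{2k_*}\sup_yS(t,y)\big/w(t).\tag{4.2}$$

**Lemma 4.1.** *Suppose that $b\int_0^\infty w<1$ and that $\int_0^\infty e^{\eta s}w(s)\,ds=\infty$ for every $\eta>0$. Then the age process has no QSD.*

*Proof.* Suppose $\alpha P_t=e^{-\lambda t}\alpha$. The age at time $t$ is less than $t$ exactly when a reset has occurred. Decomposing at the last reset,
$$e^{-\lambda t}\alpha([0,t))=\int_0^tb\,e^{-\lambda(t-s)}e^{-(b+k_*)s}w(s)\,ds.$$
Letting $t\to\infty$ gives $1=b\int_0^\infty e^{(\lambda-b-k_*)s}w(s)\,ds$. The right side is less than $1$ if $\lambda\le b+k_*$, and infinite otherwise. ∎

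**Part (b).** If $\int^\infty dt/g<\infty$, then $\sum2^j/g(2^j)<\infty$. Choose positive numbers $L_j\uparrow\infty$ with $\sum L_j2^j/g(2^j)<\infty$. Set
$$w(t)=\frac1Z\sum_{j\ge0}\frac{L_j}{g(2^j)}\,e^{-t/2^j},$$
where $Z$ ensures $w(0)=1$. This function is decreasing and integrable, has no exponential moment, and satisfies $|w'|\le w$.

Take $b$ with $q=b\int w<1$. By Lemma 4.1 there is no QSD. By (4.1), $S\le1+b\int u=1/(1-q)$. On $[2^j,2^{j+1}]$ we have $w(t)\ge e^{-2}L_j/(Zg(t))$. So (4.2) gives $H(t)=o(g(t))$.

**Part (c).** Let $g$ be unbounded, and choose $z_j\to\infty$ with $g(z_j)\ge5^j$. We use a subconvolutive weight of a classical type. On $\mathbb R$, put
$$\chi(t)=\frac1{1+t^2},\qquad\phi=\sum_{j\ge1}2^{-j-1}(\delta_{z_j}+\delta_{-z_j}),\qquad W=\sum_{p\ge1}p^{-2}\,\phi^{*p}*\chi,\qquad w=\frac W{W(0)}.$$
The function $W$ is $C^1$ and integrable, and $|W'|\le W$. The term $p=1$ shows that $W(z_j)\ge2^{-j-1}$ and that $W$ has no exponential moment on $\mathbb R_+$.

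Since $\chi*\chi\le2\pi\chi$ and $\sum_{i=1}^{p-1}i^{-2}(p-i)^{-2}\le14p^{-2}$, we have $w*w\le C_1w$ on $\mathbb R$ for some $C_1$. Since $\phi*W\le4W$, we also have $w(y+z_j)\le2^{j+3}w(y)$ for all $y$.

Take $b$ with $bC_1\le\frac12$ and $b\int_0^\infty w<1$. There is no QSD, by Lemma 4.1. Moreover $u\le2w$, so (4.1) gives $S(t,y)\le2w(y+t)/w(y)$. By (4.2), $H(z_j)=O(4^j)$. Hence $H(z_j)\le g(z_j)$ for large $j$. ∎

### 4.2. Contracting dynamics with a rough extinction rate

Let $X$ be obtained by killing a Markov process $Y$ at rate $k(Y_t)$. Suppose that, for each $x\in E$, copies of $Y$ started from $x$ and from $\zeta$ can be coupled so that almost surely
$$\operatorname{dist}(Y_t,Y'_t)\le De^{-\sigma t}\qquad(t\ge0).$$
Here $D,\sigma>0$ do not depend on $x$. Let $\omega$ be a finite nondecreasing modulus of continuity of $k$, and set
$$\vartheta=\sigma^{-1}\limsup_{r\to0}\ \omega(r)\log(1/r).$$

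**Proposition 4.2.** *Assume (A0)–(A2). If $\vartheta<1$, then (ECv) holds. For every value $\vartheta>1$, there is such a process with no QSD.*

*Proof.* The coupling gives
$$H(t)\le\exp\int_0^t\omega(De^{-\sigma s})\,ds=O(t^{\vartheta'})\qquad\text{for every }\vartheta'>\vartheta.\tag{4.3}$$
If $\vartheta<1$, then $H(t)=o(t)$ and Theorem 2.1 applies.

For $\vartheta>1$, take the age process with $w(y)=(1+\sigma y/2)^{-\vartheta}$ and $b$ small. It has no QSD by Lemma 4.1. In the variable $x=e^{-\sigma y}\in(0,1]$, two copies with the same reset times stay within distance $e^{-\sigma t}$. The extinction rate is $k_*+\omega(x)$, where $\omega(x)=\vartheta\sigma/(2+\log(1/x))$. This function is increasing and concave on $(0,1]$ and vanishes at $0^+$. It is therefore its own modulus of continuity. ∎

By comparison, (4.3) yields (A3) directly only under the Dini condition $\int_0^1\omega(r)\,dr/r<\infty$.

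## 5. Proofs of the general theorems

Sections 5.1 and 5.2 assume only (D).

### 5.1. The dichotomy

**Proposition 5.1.** *Exactly one of the following holds:*

- *(I) $(G_n)$ is bounded;*
- *(II) $G_n\to\infty$, and $\sum_{n=N}^{2N-1}1/G_n\le\log2$ for every $N\ge1$.*

*Moreover, if $N\ge4L$ and $G_n\le L$ for all $n<2N$, then $\limsup G_n\le4L$.*

*Proof.* **Step 1: a renewal sequence.** Iterating $\mu Q=\mu R+\varepsilon\mu(1)\zeta$ gives
$$\mu Q^n1=\sum_{k=0}^n(\mu R^k1)\,v_{n-k}.\tag{5.1}$$
With $\mu=\zeta$, this reads $v_n=\sum_{k=1}^nf_kv_{n-k}$ for $n\ge1$, where $f_k=\varepsilon\,\zeta R^{k-1}1$. The $f_k$ are positive by Lemma 3.3. Thus $(v_n)$ is a renewal sequence, and in particular it is supermultiplicative. Let
$$r=\lim v_n^{1/n}=\sup_{n\ge1}v_n^{1/n}\in[\varepsilon,1],$$
and put
$$\tilde v_n=r^{-n}v_n\le1,\qquad\tilde f_k=r^{-k}f_k,\qquad U_n=\sum_{k<n}\tilde v_k.$$
The series
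$$\sum_n\tilde v_nz^n=\sum_{j\ge0}\Big(\sum_k\tilde f_kz^k\Big)^j\tag{5.2}$$
has radius of convergence $1$, so $\sum\tilde f_k\le1$. Hence $\tilde v_n$ is the probability that $n$ is an epoch of a possibly defective renewal process.

We use two classical facts. First, conditioning on the first epoch at or after $N$ gives
$$U_{2N}\le2U_N.\tag{5.3}$$
Second, since $\tilde f_1>0$, the renewal theorem [11, Chapter XIII] applies. It says that $\tilde v_n\to1/\sum k\tilde f_k$ if $\sum\tilde f_k=1$, and that $\tilde v_n\to0$ otherwise.

For $\mu\in\mathcal C_1$, let $\varrho_k(\mu)=r^{-k}\mu R^k1$ and $\mu_k=\mu R^k/\mu R^k1\in\mathcal C_1$. Then
$$r^{-n}\mu Q^n1=\sum_{k=0}^n\varrho_k(\mu)\,\tilde v_{n-k},\qquad\varrho_{k+j}(\mu)=\varrho_k(\mu)\,\varrho_j(\mu_k).\tag{5.4}$$
We distinguish two cases, according to the following property.

**(P)** There are $N\ge1$ and $q<1$ such that every $\mu\in\mathcal C_1$ has $\varrho_k(\mu)\le q$ for some $k\in[1,N]$.

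**Step 2: (P) implies (I).** Apply the second identity of (5.4) repeatedly, until fewer than $N$ steps remain. Since $\varrho_j\le r^{-N}$ for $j<N$, this gives
$$\varrho_n(\mu)\le r^{-N}q^{\lfloor n/N\rfloor}\qquad(\mu\in\mathcal C_1).$$
So $\Gamma=\sup_{\mu\in\mathcal C_1}\sum_k\varrho_k(\mu)$ is finite, and $\tilde f_k$ decays geometrically.

If $\sum\tilde f_k<1$, then (5.2) would converge for some $z>1$, which is false. Hence $\sum\tilde f_k=1$, and $\tilde v_n\to v_\infty>0$. By (5.4) and the uniform geometric bound on $\varrho_k$, we get $\limsup r^{-n}M_n\le\Gamma v_\infty$. Therefore
$$\limsup G_n\le\Gamma.\tag{5.5}$$

**Step 3: the failure of (P) implies (II).** For every $n$ and every $q<1$, some $\mu\in\mathcal C_1$ has $\varrho_k(\mu)>q$ for all $k\le n$. By (5.4), $r^{-n}M_n\ge qU_{n+1}$. Letting $q\to1$,
$$G_n\ge U_{n+1}/\tilde v_n.$$
If $\tilde v_n\to0$, the right side tends to infinity because $U_{n+1}\ge1$. If $\tilde v_n$ has a positive limit, it tends to infinity because $U_n\to\infty$. So $G_n\to\infty$.

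Furthermore,
$$\frac1{G_n}\le1-\frac{U_n}{U_{n+1}}\le\log\frac{U_{n+1}}{U_n}\qquad(n\ge1).$$
Summing over $N\le n<2N$ and using (5.3) gives the bound $\log2$.

**Step 4: the quantitative statement.** Sum the first identity of (5.4) over $n<2N$. For $\mu\in\mathcal C_1$, we obtain
$$U_N\sum_{k<N}\varrho_k(\mu)\le\sum_{n<2N}G_n\tilde v_n\le L\,U_{2N}\le2L\,U_N.$$
So $\sum_{k<N}\varrho_k(\mu)\le2L$. Some $k_0<N$ then has $\varrho_{k_0}(\mu)\le2L/N\le\frac12$, and $k_0\ge1$ because $\varrho_0=1$. Thus (P) holds and $\Gamma<\infty$.

Splitting $\sum_k\varrho_k(\mu)$ at $k_0$ gives $\Gamma\le2L+\Gamma/2$. Hence $\Gamma\le4L$, and (5.5) concludes the proof. ∎

### 5.2. The coupling

Write $\Phi_n\mu=\mu Q^n/\mu Q^n1$.

**Proposition 5.2.** *If $\sum1/G_n=\infty$, there is $\alpha\in\mathcal C_1$ with $\Phi_1\alpha=\alpha$ and*
$$\|\Phi_n\mu-\alpha\|\le\exp\Big(-\sum_{j=1}^n\frac1{G_j}\Big)\qquad(\mu\in\mathcal C_1).$$
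*Every probability measure $\beta$ with $\beta Q=(\alpha Q1)\,\beta$ equals $\alpha$.*

*Proof.* Let $\mu\in\mathcal C_1$, $n\ge1$ and $p=\mu Q^n1/M_n\in(0,1]$. Write
$$\mu Q=\varepsilon p\,\zeta+\mu',\qquad\mu'=\mu R+\varepsilon(1-p)\,\zeta\in\mathcal C\setminus\{0\}.$$
After $Q^{n-1}$ is applied, the first term has mass $pv_n=\mu Q^n1/G_n$. Hence
$$\Phi_n\mu=\frac1{G_n}\,\Phi_{n-1}\zeta+\Big(1-\frac1{G_n}\Big)\Phi_{n-1}\mu'.$$
The first term does not depend on $\mu$. By induction, the diameter of $\Phi_n\mathcal C_1$ is at most $\prod_{j=1}^n(1-1/G_j)$.

The sets $\Phi_n\mathcal C_1$ are nested, and $\mathcal C_1$ is complete. Their closures therefore shrink to a single point $\alpha$, which satisfies the stated bound. It is fixed by $\Phi_1$, since $\Phi_1$ is continuous on $\mathcal C_1$.

By (3.2), $\alpha Q1\ge\theta_2^m>\theta^m$. If $\beta Q=(\alpha Q1)\beta$, then (3.3) forces $\beta P^j(K)>0$ for some $j$. By Lemma 3.2, $\beta=\Phi_n\beta$ belongs to $\mathcal C_1$ for large $n$. So $\beta=\alpha$. ∎

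### 5.3. Proof of Theorem 2.2

By Lemma 3.1, the results above apply with $Q=P_{t_1}$. By (3.4), $\sum1/G_n=\infty$. Let $\alpha$ be given by Proposition 5.2. Since $P_s$ commutes with $Q$, the last assertion of that proposition gives $\alpha A_s=\alpha$ for all $s$. So $\alpha$ is a QSD.

For $s\le t_1$ we have $\alpha P_s1\ge\alpha Q1\ge2\varepsilon$. Consequently, for $\nu\in\mathcal C_1$,
$$\|\nu A_s-\alpha\|\le\frac{2\|\nu-\alpha\|}{\alpha P_s1}\le\frac{\|\nu-\alpha\|}\varepsilon.\tag{5.6}$$
By (3.1) and Lemma 3.2, there is an integer $p=p(\ell,\xi)$ such that $\mu A_{pt_1}\in\mathcal C_1$ for all $\mu\in\mathcal M_{\ell,\xi}$. Let $n=\lfloor t/t_1\rfloor$. Proposition 5.2 and (5.6) give
$$\|\mu A_t-\alpha\|\le\varepsilon^{-1}\exp\Big(-\sum_{j=1}^{n-p}\frac1{G_j}\Big).$$
This is trivially true when $n\le p$, where the sum is empty. By (3.4) and $G_j\ge1$,
$$\int_0^t\frac{ds}{H(s)}\le C_0t_1\Big(p+1+\sum_{j=1}^{n-p}\frac1{G_j}\Big).$$
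The bound of the theorem follows, with $c_*=1/(C_0t_1)$. Any QSD lies in some $\mathcal M_{\ell,\xi}$, so it equals $\alpha$. ∎

### 5.4. Proof of Theorem 2.1

Set $\kappa=\max(4C_0^2,\,10C_0^3t_1)$.

**Equivalence of (i), (ii) and (iii).** Clearly (i) implies (ii) and (iii). If (i) fails, then by (3.4) we are in case (II) of Proposition 5.1. So $H(t)\to\infty$. With $N=\lfloor T/t_1\rfloor$, we also have
$$\int_T^{2T}\frac{dt}{H(t)}\le C_0t_1\sum_{n=N}^{2N+1}\frac1{G_n}\le C_0t_1(2+\log2)\le\kappa.$$
Thus (ii) and (iii) both fail.

**From (i) to (v) to (iv).** Theorem 2.2 shows that (i) implies (v). The measures $\zeta$ and $\delta_x$, $x\in E$, lie in a common $\mathcal M_{\ell,\xi}$. So (v) implies (iv).

**From (iv) to (i).** Let $\Delta_k=\sup_{x\in E}\|\Phi_k\delta_x-\Phi_k\zeta\|$, which is $o(1/k)$ by (iv). Since $(\Phi_k\zeta)Q1\ge2\varepsilon$, for $x\in E$ we have
$$\frac{Q^n1(x)}{\zeta Q^n1}=\prod_{k<n}\frac{(\Phi_k\delta_x)Q1}{(\Phi_k\zeta)Q1}\le\prod_{k<n}\Big(1+\frac{\Delta_k}{2\varepsilon}\Big)=n^{o(1)}.$$
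By (3.4), $G_n=o(n)$. This excludes case (II).

**The rate.** Suppose $H\le\bar H$ on $[0,\kappa\bar H]$. Put $L=C_0\bar H$ and $N=\lceil4L\rceil\le5L$. Then $2Nt_1\le\kappa\bar H$, so $G_n\le L$ for $n<2N$. Proposition 5.1 and (3.4) give $\limsup H\le4C_0^2\bar H$. Theorem 2.2 then gives (ECv) with any rate below $c_*/(4C_0^2\bar H)$, and in particular with $\gamma=1/(\kappa\bar H)$. ∎

### 5.5. Proof of Theorem 2.4

Replace $P$ by the kernel $f\mapsto P(Vf)/(BV)$. Replace also $\zeta$ by $V\zeta$, $\psi$ by $\psi/V$, and $\theta$ by $\theta/B$. This leaves $H_n$ unchanged and reduces the problem to a sub-Markov kernel with $V=1$. Conditions (D1) and (D2) then hold.

By (D1), the sequence $w_n=c_1\zeta P^{n-n_1}(K)$ is supermultiplicative. It is eventually positive by (B3). By Fekete's lemma, $w_n^{1/n}$ converges to some $r_K\le1$.

Inequality (3.3) uses only (D2). It gives $\limsup(\zeta P^n1)^{1/n}\le\max(\theta,r_K)$. So $r_K>\theta$ by (B2), and (D3) holds for any $\theta_2\in(\theta,r_K)$.

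By Lemma 3.2, $\mu P^k\psi\asymp\mu P^k1$ for large $k$, uniformly over $\mu=\zeta$ and $\mu=\delta_x$ with $x\in K$. Lemma 3.4 with $F=K$ then gives $H_k\asymp G_n$ for large $n$ and $mn\le k\le m(n+1)$.

Part (a) now follows from Proposition 5.1. Part (b) follows from Lemma 3.2 and Proposition 5.2, exactly as in Section 5.3, with $P,\dots,P^m$ in place of the kernels $P_s$. ∎

### 5.6. Proof of Proposition 2.5

Letting $t\to\infty$ in $\delta_xA_{t+s}=(\delta_xA_t)A_s$ shows that $\alpha$ is a QSD. The function $\Delta$ is nonincreasing, because $\delta_xA_{s+t}$ is a mixture of the measures $\delta_yA_t$.

Let $r=\alpha P_11>0$ and $\tilde P=P_1/r$, so that $\alpha\tilde P=\alpha$. We have
$$\tilde P^{n+1}1(x)=\tilde P^n1(x)\cdot\delta_xA_n(\tilde P1)\le\tilde P^n1(x)\,\big(1+\Delta(n)/r\big).$$
Hence $\|\tilde P^n1\|_\infty=n^{o(1)}$. We can therefore choose $N$ with $\Delta(N)\,\|\tilde P^N1\|_\infty\le\frac14$.

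For bounded $f$ with $\alpha f=0$, this gives $\|\tilde P^Nf\|_\infty\le\frac12\|f\|_\infty$, and also $\alpha\tilde P^Nf=0$. By iteration,
$$\|\tilde P^{kN}f\|_\infty\le2^{-k}\|f\|_\infty.$$
Taking $f=\tilde P^N1-1$ and summing shows that $D=\sup_k\|\tilde P^{kN}1\|_\infty$ is finite.

Choose $s$ with $\Delta(s)\le1/(2D)$. Then $\delta_xA_s(\tilde P^{kN}1)\ge\frac12$ for all $x$ and $k$. For $f=1_B-\alpha(B)$, we obtain
$$|\delta_xA_{s+kN}f|=\frac{|\delta_xA_s(\tilde P^{kN}f)|}{\delta_xA_s(\tilde P^{kN}1)}\le2^{1-k}.$$
So $\Delta(s+kN)\le2^{1-k}$, and monotonicity of $\Delta$ concludes the proof. ∎
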